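\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the Marcus--Rosen expansion for functions of Gaussian increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $G$ is a centered Gaussian process with stationary increments, that $\sigma^2(h)=E(G(x+h)-G(x))^2$, and that $(\sigma^2)''$ has a singularity of order at most $\zeta$ at the origin. Under some regularity conditions, Marcus and Rosen expanded
\[
\int_a^b f\Big(\frac{G(x+h)-G(x)}{\sigma(h)}\Big)\,dx
\]
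in $L^2$, in powers of $h/\sigma(h)$, with coefficients given by Wick powers of the generalized derivative $G'$. We give a short, self-contained proof of their theorem. It does not use regular variation, and it shows that for every real $0<p<1/\zeta$ the terms of degree less than $p$ leave a remainder $O((h/\sigma(h))^p)$, uniformly over all $f$ with $Ef^2(\eta)\le1$, where $\eta=N(0,1)$.
\end{abstract}

\section{Introduction}

Throughout, $G=\{G(x),x\ge0\}$ is a centered Gaussian process with stationary increments that vanishes at the origin, and $\sigma^2$ is the even function determined by
\[
E(G(x)-G(y))^2=\sigma^2(x-y).
\]
We write $\mu$ for the law of a standard normal variable $\eta$, $\|f\|_\mu$ for the norm in $L^2(\mu)$, and $\|\cdot\|_2$ for the $L^2$ norm of a random variable. Fix $0\le a<b<\infty$ and put
\begin{equation}\label{xi}
\xi_h(x)=\frac{G(x+h)-G(x)}{\sigma(h)},\qquad \ep=\ep(h)=\frac{h}{\sigma(h)}.
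\end{equation}
The main theorem of Marcus and Rosen \cite{MR} expands $\int_a^bf(\xi_h(x))\,dx$ in powers of $\ep$. Our purpose is to give a simpler proof of it.

We need four conditions. The first two are
\begin{equation}\label{lim}
\lim_{h\downarrow0}\frac{h^2}{\sigma^2(h)}=\lim_{h\downarrow0}\frac{\sigma^2(h)}{h}=0,
\end{equation}
\begin{equation}\label{rho}
\rho(s):=\tfrac12(\sigma^2)''(s)\quad\text{exists for all }s\ne0.
\end{equation}
The other two are that, for some $\zeta>0$ and every $M<\infty$,
\begin{equation}\label{size}
|\rho(z)|\le C_M|z|^{-\zeta},\qquad 0<|z|\le M,
\end{equation}
\begin{equation}\label{shift}
|\rho(z+u)-\rho(z)|\le C_M|u|\,|z|^{-1-\zeta},\qquad 0<4|u|\le|z|\le M.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{lim}--\eqref{shift} and let $p$ be a real number with $0<p<1/\zeta$. There are $h_0>0$ and $C<\infty$ such that for all $0<h\le h_0$ and all $f\in L^2(\mu)$,
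\begin{equation}\label{bound}
\bigg\|\int_a^bf(\xi_h(x))\,dx-\sum_{0\le j<p}\ep^j\,\frac{a_j}{\sqrt{j!}}\,\wick{(G')^j}(I_{[a,b]})\bigg\|_2\le C\|f\|_\mu\,\ep^p,
\end{equation}
where $a_j=E(H_j(\eta)f(\eta))$.
\end{theorem}

The notation in \eqref{bound} is that of \cite{MR}. The Hermite polynomials $H_j$ are normalized to be an orthonormal basis of $L^2(\mu)$. A centered Gaussian variable $X$ of variance $v^2$ has Wick powers
\begin{equation}\label{wick}
\wick{X^j}=\sqrt{j!}\,v^jH_j(X/v).
\end{equation}
The generalized derivative $G'$ is the Gaussian field $G'(g)=\int g\,dG$. For $j\ge1$,
\begin{equation}\label{def}
\wick{(G')^j}(I_{[a,b]})=\lim_{\delta\downarrow0}\int_a^b\wick{\big(G'(\psi_\delta(\cdot-x))\big)^j}\,dx\qquad\text{in }L^2,
\end{equation}
where $\psi_\delta$ is a continuous symmetric probability density supported in $[-\delta,\delta]$. For $j=0$ the value is $b-a$. We construct $G'$ and prove that the limit \eqref{def} exists in Sections \ref{sec2} and \ref{sec3}.

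Theorem \ref{main} contains \cite[Theorem 1.1]{MR}, which is the following statement.

\begin{corollary}[Marcus and Rosen]\label{cor}
Assume \eqref{lim}--\eqref{size} and
\begin{equation}\label{shiftMR}
|\rho(z+u)-\rho(z)|\le C_M\frac{|u|}{|z|}\,|\rho(z)|,\qquad 0<4|u|\le|z|\le M.
\end{equation}
Then for every $f\in L^2(\mu)$ and every integer $j_0\ge0$ with $j_0\zeta<1$,
\[
\int_a^bf(\xi_h(x))\,dx=\sum_{j=0}^{j_0}\ep^j\,\frac{a_j}{\sqrt{j!}}\,\wick{(G')^j}(I_{[a,b]})+o(\ep^{j_0})
\]
in $L^2$ as $h\downarrow0$.
\end{corollary}

In \cite{MR} it is also assumed that $\sigma^2$ is regularly varying at zero, and that its second differences satisfy a further inequality. Neither assumption is needed here.

\subsection{Motivation and method}

Once $f$ is expanded in Hermite polynomials, there are two things to prove. The terms of high degree must be negligible, and each term of low degree must be close to a Wick power of $G'$.

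The argument in \cite{MR} first constructs the Wick powers with mollifiers (Lemma 3.1) and then identifies them with limits of difference quotients (Theorems 2.1 and 3.1). This gives the exact asymptotics of the integral of $\tau_h^{j_0}$, where $\tau_h$ is the correlation function of $\xi_h$. An analysis of three cases, using regular variation, shows that the integral of $\tau_h^{j_0+1}$ is of smaller order (Lemma 4.1). A further computation gives a rate for the terms of low degree (Lemma 4.2). We replace this chain by two observations.

First, the cases arise because $\rho^{j_0+1}$ may or may not be locally integrable. But the exponent need not be an integer, and $|\rho|^p$ is always locally integrable for $p$ slightly larger than $j_0$. Since $|\tau_h|\le1$, the inequality
\[
|\tau_h(z)|^j\le|\tau_h(z)|^p\le C\ep^{2p}|z|^{-p\zeta},\qquad j\ge p,
\]
disposes of all the terms of high degree. No asymptotics are required.

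Second, a difference quotient of $G$ is itself a mollification of $G'$. So one estimate that is uniform over all mollifiers of width $h$ does three jobs: it constructs the Wick power, identifies it with the limit of the difference quotients, and gives the rate. No preliminary convergence theorem is required.

\medskip
Section \ref{sec2} defines $G'$, and Section \ref{sec3} contains the estimate for mollifiers. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec4}. Section \ref{sec5}, which is not part of the proof, gives two examples.

\medskip
Several ingredients come from earlier work. The construction of $G'$ follows \cite[Lemma 2.1]{MR}. The bound $\sigma^2(h)\le Ch^{2-\zeta}$, the splitting of an integral at distance of order $h$ from the diagonal, and the resulting rate $h^{1-j\zeta}$ appear in \cite[Lemma 4.2]{MR}. Breton and Nourdin \cite[Proposition 3.1]{BN} obtain the same rate for Hermite variations of fractional Brownian motion. Controlling all high Hermite terms by one power of the correlation is the reduction argument of Taqqu \cite{T}; see also Dobrushin and Major \cite{DM}. Giving up a fractional power to gain integrability is a familiar device for regularized Gaussian fields, and we do not claim it as new.

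Related expansions, under different hypotheses, are due to Ho and Hsing \cite{HH} for long-memory moving averages and to Xu \cite{X} for mollified Gaussian fields. The sequel \cite{MR2} quotes the expansion from \cite{MR} and proves almost sure convergence for a single Wick power. We know of no proof of Corollary \ref{cor} other than the original one. Some auxiliary results of \cite{MR} hold when a power of $\rho$ is merely locally integrable; we do not reprove them in that generality.

\section{The generalized derivative}\label{sec2}

From now on \eqref{lim}--\eqref{shift} are in force. Set $L=b-a$, and choose $h_0\le1$ so that $0<\sigma^2(h)\le h$ for $0<h\le h_0$. We consider only such $h$. Constants $C$ may depend on $\sigma^2$, $\zeta$, $p$ and $L$, but on nothing else.

When $a=0$ the mollifiers in \eqref{def} extend to the left of the origin, so we take $G$ to be defined on all of $\R$. There is no loss in this, because the laws of $\{G(x+T)-G(T),\,x\ge-T\}$, $T>0$, are consistent. The Gaussian processes integrated below are continuous in $L^2$, and we use measurable versions of them.

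\begin{lemma}\label{cov}
Let $x'<x$ and $y'<y$. If $\zeta<1$, or if $[x',x]$ and $[y',y]$ are disjoint, then
\begin{equation}\label{inc}
E\big(G(x)-G(x')\big)\big(G(y)-G(y')\big)=\int_{x'}^x\!\int_{y'}^y\rho(s-t)\,dt\,ds.
\end{equation}
Moreover, for every value of $\zeta$,
\begin{equation}\label{heps}
h^\zeta\le C\ep^2.
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{inc} equals
\[
\tfrac12\big[\sigma^2(x-y')-\sigma^2(x'-y')-\sigma^2(x-y)+\sigma^2(x'-y)\big].
\]
So \eqref{inc} follows by integrating twice, provided that $\sigma^2$ has an absolutely continuous derivative on $[x'-y,x-y']$. This is true when that interval omits $0$, since $\rho$ is then bounded on it. If $\zeta<1$, then $\rho$ is locally integrable and $(\sigma^2)'(s)=c+2\int_0^s\rho$ for $s>0$. Since $\sigma^2(s)=o(s)$, we have $c=0$. By symmetry $(\sigma^2)'(s)=2\int_0^s\rho$ for all real $s$, which proves \eqref{inc} in this case too.

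Inequality \eqref{heps} says that $\sigma^2(h)\le Ch^{2-\zeta}$. For $\zeta<1$ this follows from \eqref{inc} and \eqref{size}. For $\zeta\ge1$ it follows from $\sigma^2(h)\le h$.
\end{proof}

The field $G'$ enters \eqref{bound} only when $\zeta<1$. In that case put $G'(I_{(x',x]})=G(x)-G(x')$ and extend linearly to step functions. By \eqref{inc},
\begin{equation}\label{field}
E\,G'(g)G'(\tilde g)=\iint\rho(s-t)\,g(s)\,\tilde g(t)\,ds\,dt.
\end{equation}
If $g$ is supported in $[-T,T]$, the Schwarz inequality gives $E\,G'(g)^2\le\int_{-2T}^{2T}|\rho|\cdot\int g^2$. Hence $G'$ extends by continuity to a centered Gaussian field, indexed by the square integrable functions of compact support, and \eqref{field} still holds.

\section{Wick powers of the generalized derivative}\label{sec3}

We use the standard formula \cite[Theorem 3.9]{J}
\begin{equation}\label{orth}
E\big(\wick{X^j}\,\wick{Y^k}\big)=j!\,(EXY)^j\,\delta_{j,k}
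\end{equation}
for centered, jointly Gaussian $X$ and $Y$.

Call a bounded probability density that vanishes outside $[-h,h]$ an \emph{$h$-window}. For such a $\phi$ set
\[
W_j(\phi)=\int_a^b\wick{\big(G'(\phi(\cdot-x))\big)^j}\,dx .
\]

\begin{lemma}\label{window}
Let $j\ge1$ and $j\zeta<1$. The limit \eqref{def} exists, and for every $h$-window $\phi$,
\begin{equation}\label{rate}
\big\|W_j(\phi)-\wick{(G')^j}(I_{[a,b]})\big\|_2^2\le Ch^{1-j\zeta}.
\end{equation}
In particular, the limit does not depend on the choice of the $\psi_\delta$.
\end{lemma}

\begin{proof}
Let $\phi$ and $\psi$ be $h$-windows. By \eqref{field} and \eqref{orth},
\[
E\,W_j(\phi)W_j(\psi)=j!\int_a^b\!\!\int_a^b r^j(x-y)\,dx\,dy,
\]
where $r(z)=\iint\rho(z+s-t)\phi(s)\psi(t)\,ds\,dt$ is an average of the values $\rho(z+u)$, $|u|\le2h$. Jensen's inequality and \eqref{size} give
\[
\int_{|z|\le8h}\big(|r|^j+|\rho|^j\big)\,dz\le2\int_{|z|\le10h}|\rho|^j\,dz\le Ch^{1-j\zeta}.
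\]
For $8h\le|z|\le L$, condition \eqref{shift} gives $|r(z)-\rho(z)|\le Ch|z|^{-1-\zeta}$. There both $|r(z)|$ and $|\rho(z)|$ are at most $C|z|^{-\zeta}$, so
\[
\int_{8h\le|z|\le L}|r^j-\rho^j|\,dz\le C\int_{8h}^\infty h\,z^{-1-j\zeta}\,dz\le Ch^{1-j\zeta}.
\]
Therefore
\[
\Big|E\,W_j(\phi)W_j(\psi)-j!\int_a^b\!\!\int_a^b\rho^j(x-y)\,dx\,dy\Big|\le Ch^{1-j\zeta}.
\]
Apply this to the pairs $(\phi,\phi)$, $(\phi,\psi)$ and $(\psi,\psi)$. The integrals of $\rho^j$ cancel, and we get
\begin{equation}\label{cauchy}
\|W_j(\phi)-W_j(\psi)\|_2^2\le Ch^{1-j\zeta}.
\end{equation}
Since $\psi_\delta$ is an $h$-window for all $\delta\le h$, this shows that $W_j(\psi_\delta)$ is Cauchy in $L^2$ as $\delta\downarrow0$. Taking $\psi=\psi_\delta$ in \eqref{cauchy} and letting $\delta\downarrow0$ gives \eqref{rate}.
\end{proof}

\section{$L^2$ expansion with remainder}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
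Each $\xi_h(x)$ is standard normal, so $\|\int_a^bf(\xi_h(x))\,dx\|_2\le L\|f\|_\mu$. Hence the series $f=\sum a_jH_j$ can be integrated term by term, and in $L^2$
\[
\int_a^bf(\xi_h(x))\,dx=\sum_{j\ge0}a_jS_j,\qquad S_j=\int_a^bH_j(\xi_h(x))\,dx.
\]
The term $S_0=b-a$ is exactly the one in \eqref{bound}.

\medskip\noindent\emph{Degrees $1\le j<p$.}
The $h$-window $\phi=h^{-1}I_{(0,h]}$ satisfies $G'(\phi(\cdot-x))=\xi_h(x)/\ep$. So $S_j=\ep^jW_j(\phi)/\sqrt{j!}$ by \eqref{wick}. Using \eqref{rate}, then $p\zeta<1$, and then \eqref{heps}, we get
\begin{equation}\label{low}
\Big\|S_j-\frac{\ep^j}{\sqrt{j!}}\,\wick{(G')^j}(I_{[a,b]})\Big\|_2^2
\le C\ep^{2j}h^{1-j\zeta}\le C\ep^{2j}h^{(p-j)\zeta}\le C\ep^{2p}.
\end{equation}

\medskip\noindent\emph{Degrees $j\ge p$.}
Let $\tau_h(z)=E\,\xi_h(z)\xi_h(0)$. Then $|\tau_h|\le1$, and
\begin{equation}\label{tau}
|\tau_h(z)|\le C\ep^2|z|^{-\zeta},\qquad 0<|z|\le L.
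\end{equation}
Indeed, for $|z|\le2h$ the right side is at least $1$ when $C$ is large enough, by \eqref{heps}. For $|z|>2h$, formula \eqref{inc} shows that $\tau_h(z)$ is $\ep^2$ times an average of the values $\rho(z+u)$, $|u|\le h$. Here $|z+u|\ge|z|/2$, so \eqref{size} gives \eqref{tau}.

By \eqref{orth} the $S_j$ are orthogonal, and for every $j\ge p$,
\begin{equation}\label{high}
ES_j^2=\int_a^b\!\!\int_a^b\tau_h^j(x-y)\,dx\,dy\le L\int_{-L}^L|\tau_h(z)|^p\,dz\le C\ep^{2p},
\end{equation}
because $|z|^{-p\zeta}$ is integrable on $[-L,L]$. The constant does not depend on $j$.

\medskip
By \eqref{low} and \eqref{high}, the left side of \eqref{bound} is at most
\[
C\ep^p\sum_{1\le j<p}|a_j|+C\ep^p\Big(\sum_{j\ge p}a_j^2\Big)^{1/2}\le C\|f\|_\mu\,\ep^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Conditions \eqref{size} and \eqref{shiftMR} imply \eqref{shift}. Apply Theorem \ref{main} with any $p\in(j_0,j_0+1)$ such that $p\zeta<1$. The sum in \eqref{bound} then runs over $0\le j\le j_0$, and $\ep^p=o(\ep^{j_0})$ because $\ep\to0$ by \eqref{lim}.
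\end{proof}

\section{Fractional Brownian motion and another example}\label{sec5}

Fix $1<\beta<2$. The first example shows that the power in \eqref{bound} cannot be raised above $1/\zeta$.

\begin{example}
Let $\sigma^2(x)=|x|^\beta$. The hypotheses hold with $\zeta=2-\beta$, and $\ep=h^{\zeta/2}$. By Theorem \ref{main}, the sum over all $j<1/\zeta$ leaves a remainder $O(h^\gamma)$ for every $\gamma<1/2$.

Now take $f=H_k$ with $k\ge1/\zeta$. The sum vanishes and the remainder is $S_k$. The function $\tau_h(z)=\tau_1(z/h)$ is nonnegative and continuous, and equals $1$ at the origin. So the equality in \eqref{high} gives $ES_k^2\ge ch$ for some $c>0$ and all small $h$. The remainder is therefore not $o(h^{1/2})=o(\ep^{1/\zeta})$.
\end{example}

The second example is covered by Theorem \ref{main} but not by \cite[Theorem 1.1]{MR}.

\begin{example}
Consider the process with stationary increments for which
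\[
\sigma^2(x)=\int_0^\infty(1-\cos\lambda x)\,\frac{2+\cos(\log\lambda)}{\lambda^{1+\beta}}\,d\lambda .
\]
Let $J(s)=\int_0^\infty(1-\cos\lambda)\lambda^{-1-s}\,d\lambda=-\Gamma(-s)\cos(\pi s/2)$ for $1<\operatorname{Re}s<2$. Scaling gives
\[
\sigma^2(x)=|x|^\beta P(\log|x|),\qquad P(t)=2J(\beta)+\operatorname{Re}\big(J(\beta+i)e^{it}\big).
\]
Since $0<|J(\beta+i)|\le J(\beta)$, the function $P$ is smooth, periodic, positive and not constant. Thus \eqref{lim} and \eqref{rho} hold, $|\rho(z)|\le C|z|^{\beta-2}$ and $|\rho'(z)|\le C|z|^{\beta-3}$. These bounds give \eqref{size} and \eqref{shift} with $\zeta=2-\beta$. However, $\sigma^2(e^\pi x)/\sigma^2(x)$ has no limit as $x\downarrow0$, so $\sigma^2$ is not regularly varying.
\end{example}

\end{document}
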